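\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Optic}{\mathbf{Optic}}
\newcommand{\Tamb}{\mathbf{Tamb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\act}{\cdot}
\newcommand{\hto}{\nrightarrow}
\newcommand{\sw}{\mathbin{\tilde\otimes}}
\newcommand{\rep}[2]{\langle #1 \mid #2 \rangle}
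\newcommand{\repp}[3]{\langle #1 \mid #2 \mid #3 \rangle}
\newcommand{\outside}{\mathsf{outside}}
\newcommand{\once}{\mathsf{once}}
\newcommand{\twice}{\mathsf{twice}}
\newcommand{\plug}{\mathsf{plug}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\fget}{\textsc{Get}}
\newcommand{\fput}{\textsc{Put}}

\title{A Direct Proof of the Profunctor Optic Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riley defined lawfulness for the optics of an arbitrary monoidal action, and
proved that an optic is lawful exactly when its profunctor encoding is a
monoidal natural transformation. We give a short proof of this theorem from the
definitions. Plugging two elements into the holes of Riley's second law yields
the corresponding profunctor law, and for one choice of elements this operation
is injective. We also revisit the universal property claimed in the same paper.
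Its strict form is false; we give a counterexample and a short proof of a
corrected statement.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A lens gives access to a component $A$ of a data structure $S$ through functions
$\fget : S \to A$ and $\fput : S \times A \to S$. It is called lawful when
\[
\fget(\fput(s,a)) = a, \qquad \fput(s,\fget(s)) = s, \qquad
\fput(\fput(s,a),b) = \fput(s,b).
\]
Lenses, prisms and traversals are examples of \emph{optics}, which can be defined
for any action of a monoidal category. Programmers usually represent an optic $p$
by a family of functions $\tilde p : P(A,A) \to P(S,S)$, one for each Tambara
module $P$. The underlying theory is due to Pastro and Street~\cite{PS08}. It was
applied to optics by Milewski~\cite{Mil17}, Boisseau and Gibbons~\cite{BG18} and
Riley~\cite{Ril18}, and extended by Rom\'an~\cite{Rom20} and by Clarke et
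al.~\cite{CEG24}.

Riley introduced two laws that make sense for every kind of optic. His
development culminates in the theorem~\cite[\S5.3]{Ril18} that these are
equivalent to the \emph{profunctor laws}
\[
\tilde p(\id_A) = \id_S, \qquad \tilde p(x \odot y) = \tilde p(x) \odot \tilde p(y),
\]
where $\odot$ is composition of Tambara modules. His proof constructs the free
Tambara module functor, makes it oplax monoidal by doctrinal adjunction, and uses
it to transport a comonoid structure from the exchange profunctor. Lawful optics
are then identified with comonoid homomorphisms, by splicing chains of coend
relations. Finally, comonoid homomorphisms are translated into monoidal
transformations of representable functors. Later treatments of the
laws~\cite{Boi20,BNR22} recast the comonoid description in graphical calculi.

None of these intermediate steps is needed. The second of Riley's laws is an
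equation between two optics with two holes each. Plugging $x$ and $y$ into the
holes gives the second profunctor law. When $x$ and $y$ are both the identity
optic, plugging has an evident left inverse, so the implication reverses. We keep
Riley's definitions and his choice of test element, the identity optic. The left
inverse is one direction of a coend isomorphism that appears
in~\cite[\S6]{PS08}. What we add is the plugging map for arbitrary $x$ and $y$,
which connects the two sets of laws in one step.

The other principal claim of~\cite{Ril18} is that the optic construction freely
adds counits to a symmetric monoidal category. As stated there, in terms of strict
functors, it is false. We treat it separately in Section~\ref{sec:tele}, on which
nothing else depends.

\subsection{Contributions}
\begin{itemize}
\item A direct proof that lawfulness is equivalent to the profunctor laws, for an
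arbitrary monoidal action (Theorem~\ref{thm:main}). The proof takes half a page and
rests on a single lemma, which says that optics form a Tambara module.
\item A counterexample to the strict universal property
(Proposition~\ref{prop:counter}), and a short proof of a corrected one
(Theorem~\ref{thm:free} and Corollary~\ref{cor:tele}).
\end{itemize}

\subsection{Coends}
We work in a universe in which the categories under discussion are small, and
write composition in diagrammatic order as $f;g$. The coend $\int^M G(M,M)$ of a
functor $G : \M^\op \times \M \to \Set$ is the disjoint union of the sets $G(M,M)$
modulo the relations $G(\phi,M)(z) \sim G(N,\phi)(z)$, for $\phi : M \to N$ and
$z \in G(N,M)$. A formula on representatives therefore defines a function on the
coend as soon as it respects these relations. This is the only fact about coends
that we use.

\section{Optics}\label{sec:optics}

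Fix a monoidal category $(\M,\otimes,I)$ acting on a category $\C$. Thus we have a
functor $(M,X) \mapsto M \act X$ and natural isomorphisms
\[
\alpha : (N \otimes M) \act X \to N \act (M \act X), \qquad \lambda : I \act X \to X
\]
satisfying the usual pentagon and unit axioms. We assume neither symmetry nor
strictness.

\begin{definition}
An \emph{optic} $(S,S') \hto (A,A')$ is an element of
\[
\Optic((S,S'),(A,A')) = \int^{M \in \M} \C(S, M \act A) \times \C(M \act A', S').
\]
The class of a pair $(l,r)$ is written $\rep{l}{r}$, and $M$ is the
\emph{residual} of the pair.
\end{definition}

The generating relation lets us \emph{slide} a morphism $\phi$ of $\M$ across the bar:
\[
\rep{l;(\phi \act A)}{r} = \rep{l}{(\phi \act A');r}.
\]
In particular, changing the residual by an isomorphism does not change the optic.
The identity optic is $\rep{\lambda^{-1}}{\lambda}$. If $\rep lr$ has residual $M$,
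its composite with $\rep{l'}{r'}$ is
$\rep{l;(M \act l');\alpha^{-1}}{\alpha;(M \act r');r}$.

\section{Lawful Optics}\label{sec:lawful}

We abbreviate $(S,S) \hto (A,A)$ to $S \hto A$. An optic has one hole, between $l$
and $r$. The analogous set with two holes is
\[
\Optic^2(S,A) = \int^{M,N \in \M}
\C(S, M \act A) \times \C(M \act A, N \act A) \times \C(N \act A, S).
\]
Its elements are written $\repp abc$, and morphisms of $\M$ slide across either
bar. For $p = \rep lr : S \hto A$, put
\[
\outside(p) = l;r, \qquad \once(p) = \repp{l}{\id}{r}, \qquad
\twice(p) = \repp{l}{r;l}{r}.
\]
These do not depend on the representative: one slide in $p$ leaves the first
unchanged, and changes each of the others by a slide across both bars.

\begin{definition}[{\cite[\S3]{Ril18}}]
An optic $p : S \hto A$ is \emph{lawful} if $\outside(p) = \id_S$ and
$\once(p) = \twice(p)$.
\end{definition}

\section{The Profunctor Encoding}\label{sec:prof}

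\subsection{Tambara Modules}

For a functor $P : \C^\op \times \C \to \Set$ we write $f;x;g$ in place of
$P(f,g)(x)$.

\begin{definition}
A \emph{Tambara module} is such a functor together with maps
$P(X,Y) \to P(M \act X, M \act Y)$, written $x \mapsto M \act x$, satisfying
\begin{gather}
M \act (f;x;g) = (M \act f);(M \act x);(M \act g), \tag{T1}\\
(\phi \act X);(N \act x) = (M \act x);(\phi \act Y)
  \quad\text{for } \phi : M \to N, \tag{T2}\\
\alpha^{-1};((N \otimes M) \act x);\alpha = N \act (M \act x), \qquad
\lambda^{-1};(I \act x);\lambda = x. \tag{T3}
\end{gather}
A morphism of Tambara modules is a family of maps commuting with the operations
$f;-;g$ and $M \act -$. The resulting category is $\Tamb$.
\end{definition}

The monoidal structure of $\Tamb$ has the hom-functor of $\C$ as its unit, and
tensor
\[
(P \odot Q)(X,Y) = \int^{Z \in \C} P(X,Z) \times Q(Z,Y).
\]
We write $x \odot y$ for the class of $(x,y)$. The generating relation and the
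module structure are
\begin{equation}\label{eq:odot}
\begin{gathered}
(x;h) \odot y = x \odot (h;y), \\
f;(x \odot y);g = (f;x) \odot (y;g), \qquad
M \act (x \odot y) = (M \act x) \odot (M \act y).
\end{gathered}
\end{equation}
Let $\ev_{A,A'} : \Tamb \to \Set$ be the functor $P \mapsto P(A,A')$. The canonical
lax monoidal structure on $\ev_{A,A}$ has unit $\id_A$ and multiplication
$(x,y) \mapsto x \odot y$.

\subsection{Optics}

\begin{definition}
The \emph{profunctor encoding} of an optic $p = \rep lr : (S,S') \hto (A,A')$ with
residual $M$ is the natural transformation
$\tilde p : \ev_{A,A'} \Rightarrow \ev_{S,S'}$ given by
\[
\tilde p(x) = l;(M \act x);r.
\]
\end{definition}

This is independent of the representative by (T2). It is natural because module
morphisms commute with the operations in the formula.

Fix $(A,A')$, put $O(X,Y) = \Optic((X,Y),(A,A'))$, and let
$u = \rep{\lambda^{-1}}{\lambda} \in O(A,A')$.

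\begin{lemma}\label{lem:O}
The operations
\[
f;\rep lr;g = \rep{f;l}{r;g}, \qquad
N \act \rep lr = \rep{(N \act l);\alpha^{-1}}{\alpha;(N \act r)}
\]
make $O$ a Tambara module, and $l;(M \act u);r = \rep lr$ whenever $(l,r)$ has
residual $M$.
\end{lemma}
\begin{proof}
A slide of $\phi$ becomes a slide of $\phi$ under the first operation and of
$N \otimes \phi$ under the second, so both are well defined. Functoriality and (T1)
hold on representatives. On an element with residual $M$, the two sides of (T2) for
$\psi : N \to N'$ differ by a slide of $\psi \otimes M$. By the axioms of the action,
the two sides of the equations (T3) differ by changing the residual along the
associator and the left unitor of $\M$, respectively. Likewise, changing the
residual along $M \otimes I \cong M$ gives $M \act u = \rep{\id}{\id}$, which proves
the last claim.
\end{proof}

The following known result justifies the word ``encoding''. We include its proof
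for completeness, although Theorem~\ref{thm:main} does not use it.

\begin{proposition}[\cite{Mil17,BG18,Ril18}]\label{prop:rep}
The map $p \mapsto \tilde p$ is a bijection from optics $(S,S') \hto (A,A')$ to
natural transformations $\ev_{A,A'} \Rightarrow \ev_{S,S'}$.
\end{proposition}
\begin{proof}
It is injective because $\tilde p(u) = p$. Given a natural transformation $t$, set
$p = t(u)$. For $x \in P(A,A')$, the map $h : O \to P$, $q \mapsto \tilde q(x)$, is a
module morphism with $h(u) = x$, by (T1) and (T3). Hence
$t(x) = t(h(u)) = h(p) = \tilde p(x)$.
\end{proof}

\subsection{Lawful Profunctor Optics}

\begin{theorem}[{\cite[\S5.3]{Ril18}}]\label{thm:main}
An optic $p : S \hto A$ is lawful if and only if
$\tilde p : \ev_{A,A} \Rightarrow \ev_{S,S}$ is a monoidal natural transformation,
that is,
\[
\tilde p(\id_A) = \id_S \qquad\text{and}\qquad
\tilde p(x \odot y) = \tilde p(x) \odot \tilde p(y)
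\]
for all Tambara modules $P,Q$ and all $x \in P(A,A)$, $y \in Q(A,A)$.
\end{theorem}
\begin{proof}
Let $p = \rep lr$ have residual $M$. Since $\tilde p(\id_A) = l;r = \outside(p)$, the
first optic law is the first profunctor law.

For the second laws, define $\plug_{x,y} : \Optic^2(S,A) \to (P \odot Q)(S,S)$ on a
triple with residuals $M_1,M_2$ by
\[
\plug_{x,y}\repp abc = \bigl(a;(M_1 \act x);b\bigr) \odot \bigl((M_2 \act y);c\bigr).
\]
This respects slides across the first bar by (T2) for $x$, and across the second
bar by~\eqref{eq:odot} and (T2) for $y$. By~\eqref{eq:odot},
\begin{equation}\label{eq:key}
\begin{aligned}
\plug_{x,y}(\once(p))
  &= \bigl(l;(M \act x)\bigr) \odot \bigl((M \act y);r\bigr)
  &&= \tilde p(x \odot y), \\
\plug_{x,y}(\twice(p))
  &= \bigl(l;(M \act x);r;l\bigr) \odot \bigl((M \act y);r\bigr)
  &&= \tilde p(x) \odot \tilde p(y).
\end{aligned}
\end{equation}
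So $\once(p) = \twice(p)$ implies the second profunctor law.

By~\eqref{eq:key}, the converse follows if some $\plug_{x,y}$ is injective. Take
$P = Q = O$ with $A' = A$, and $x = y = u$. Define
$\glue : (O \odot O)(S,S) \to \Optic^2(S,A)$ by
\[
\glue\bigl(\rep ab \odot \rep{a'}{b'}\bigr) = \repp{a}{b;a'}{b'}.
\]
A slide in either factor becomes a slide across the corresponding bar, and moving a
morphism across $\odot$ does not change the triple. So $\glue$ is well defined. By
Lemma~\ref{lem:O},
\[
\glue\bigl(\plug_{u,u}\repp abc\bigr)
 = \glue\bigl(\rep ab \odot \rep{\id}{c}\bigr) = \repp abc,
\]
and $\plug_{u,u}$ is injective.
\end{proof}

\begin{remark}
Riley describes the lax monoidal structure on $\ev_{A,A} \cong \Tamb(O,-)$ through a
comonoid structure on $O$. His counit sends $u$ to $\id_A$ and his comultiplication
sends $u$ to $u \odot u$. The induced multiplication takes $h : O \to P$ and
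$k : O \to Q$ to $h(u) \odot k(u)$. It is thus the structure used above, and
Theorem~\ref{thm:main} is exactly his statement.
\end{remark}

The chain-splicing argument in Riley's proof comes from his direct proof of the
next fact. Here the fact is only a consequence.

\begin{corollary}
Identity optics are lawful, and so are composites of lawful optics.
\end{corollary}
\begin{proof}
By (T1) and (T3), the encoding takes identity optics to identities and composites
to composites. Monoidal natural transformations are closed under both.
\end{proof}

\section{Teleological Categories}\label{sec:tele}

Now let $\C$ be a symmetric monoidal category, with symmetry $s$, acting on itself.
We write $\Optic_\C$ for its category of optics. Monoidal functors are strong, and
we suppress associators and unitors.

\subsection{Adding Counits}

The calculations become short if we treat the two halves of an optic as one arrow.
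Give $\D = \C \times \C^\op$ the componentwise tensor and put $\bar M = (M,M)$. A
representative of an optic $X \hto Y$ is then an arrow $v : X \to \bar M \otimes Y$ of
$\D$, whose class we write $[v]$. Each $\phi : M \to N$ in $\C$ gives arrows
$\phi_+ = (\phi,\id) : (M,N) \to \bar N$ and $\phi_- = (\id,\phi) : (M,N) \to \bar M$,
and sliding reads
\[
[w;(\phi_+ \otimes Y)] = [w;(\phi_- \otimes Y)]
\qquad\text{for } w : X \to (M,N) \otimes Y.
\]
For $v : X \to \bar M \otimes Y$, $w : Y \to \bar N \otimes Z$ and
$v' : X' \to \bar N \otimes Y'$, composition and tensor are
\[
[v];[w] = [v;(\bar M \otimes w)], \qquad
[v] \otimes [v'] = [(v \otimes v');(\bar M \otimes s_{Y,\bar N} \otimes Y')].
\]
Let $\iota : \D \to \Optic_\C$ regard an arrow as having residual $I$, and let
$c_M = [\id_{\bar M}] : \bar M \hto \bar I$.

We recall why $\Optic_\C$ is symmetric monoidal, with $\iota$ strict. A slide of
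$\phi$ in one argument of either operation becomes a slide of $\phi$ tensored with
the other residual. Both operations are associative and unital on representatives.
The two sides of the interchange law differ by a permutation of the residuals, as do
the two sides of the naturality equation for $\iota(s)$. The remaining axioms are
images under $\iota$ of those of $\D$.

\begin{definition}
Let $H : \D \to \T$ be a symmetric monoidal functor. A \emph{family of counits} for
$H$ consists of morphisms $e_M : H\bar M \to I$ such that, modulo the structure
isomorphisms of $H$,
\begin{equation}\label{eq:counits}
H\phi_+;e_N = H\phi_-;e_M, \qquad e_{M \otimes N} = e_M \otimes e_N, \qquad e_I = \id.
\end{equation}
\end{definition}

The $c_M$ are a family of counits for $\iota$, and we show that they are the
universal one. The factorisation~\eqref{eq:factor} below and the resulting formula
for $K$ are essentially Riley's~\cite[\S2.1]{Ril18}. The argument follows the pattern
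of Hermida and Tennent's monoidal indeterminates~\cite{HT12}. A different universal
property of optics is given in~\cite{WC26}.

\begin{theorem}\label{thm:free}
For any symmetric monoidal category $\T$, the map $K \mapsto (K\iota, Kc)$ is a
bijection from symmetric monoidal functors $\Optic_\C \to \T$ to symmetric monoidal
functors $\D \to \T$ equipped with a family of counits. A monoidal natural
transformation $\theta : K\iota \Rightarrow K'\iota$ that commutes with the counits is
natural with respect to all optics.
\end{theorem}
\begin{proof}
As $\iota$ is strict and the identity on objects, $K$ and $H = K\iota$ have the same
objects and structure isomorphisms. We suppress the latter. Every optic factors as
\begin{equation}\label{eq:factor}
[v] = \iota v;(c_M \otimes Y).
\end{equation}
So given $(H,e)$, the only candidate is $K[v] = Hv;(e_M \otimes HY)$.
By~\eqref{eq:counits} this respects slides and satisfies $K\iota = H$ and $Kc_M = e_M$.
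The interchange law and the naturality of $s$ in $\T$ give
\begin{align*}
K([v];[w]) &= Hv;(H\bar M \otimes Hw);(e_M \otimes e_N \otimes HZ) = K[v];K[w], \\
K([v] \otimes [v']) &= (Hv \otimes Hv');(H\bar M \otimes s \otimes HY');
  (e_M \otimes e_N \otimes HY \otimes HY') = K[v] \otimes K[v'].
\end{align*}
Thus $K$ is a functor whose structure isomorphisms are natural. Their coherence
axioms are those of $H$. Finally, $\theta$ is monoidal and natural for $\iota v$ and
for $c_M$, so it is natural for $[v]$ by~\eqref{eq:factor}.
\end{proof}

\begin{corollary}[{\cite[\S2]{Ril18}}]
$\Optic$ is an endofunctor of the category of symmetric monoidal categories.
\end{corollary}
\begin{proof}
For $F : \C \to \C'$, apply the theorem to $H = \iota \circ (F \times F^\op)$ and
$e_M = c_{FM}$. The equations~\eqref{eq:counits} hold by sliding $F\phi$ and the
structure isomorphisms of $F$. Uniqueness shows that identities and composites are
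preserved.
\end{proof}

\subsection{The Strict Universal Property}

Teleological categories were introduced by Hedges~\cite{Hed17}. We use the variant
in~\cite[\S2.1]{Ril18}.

\begin{definition}
A \emph{strict teleological category} is a strict symmetric monoidal category $\T$
with the following structure. There is a wide symmetric monoidal subcategory $\T_d$
of \emph{dualisable} morphisms. It carries a strict symmetric monoidal involution
$(-)^*$ that reverses both arrows and tensors. There are counits
$\varepsilon_X : X \otimes X^* \to I$ such that $\varepsilon_I = \id$ and, for
dualisable $f : X \to Y$,
\[
(f \otimes Y^*);\varepsilon_Y = (X \otimes f^*);\varepsilon_X, \qquad
\varepsilon_{X \otimes Y} = (X \otimes \varepsilon_Y \otimes X^*);\varepsilon_X, \qquad
\varepsilon_{X^*} = s;\varepsilon_X,
\]
the last two equations holding for all objects. A \emph{teleological functor} is a
symmetric monoidal functor $K$ that preserves dualisable morphisms, has a monoidal
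natural isomorphism $d_X : K(X^*) \to (KX)^*$, and preserves counits modulo $d$ and its
structure isomorphisms. It is \emph{strict} if all these isomorphisms are identities.
\end{definition}

For strict $\C$, Riley equips $\Optic_\C$ with the \emph{switched} tensor
$(S,S') \sw (T,T') = (S \otimes T, T' \otimes S')$, which is $\otimes$ transported along
the isomorphisms $\iota(\id,s)$. He takes the morphisms $\iota(f,g)$ to be dualisable,
and sets
\[
(S,S')^* = (S',S), \qquad \iota(f,g)^* = \iota(g,f), \qquad
\varepsilon_{(S,S')} = c_{S \otimes S'}, \qquad jS = (S,I).
\]
His claim is that every strict symmetric monoidal $F : \C \to \T_d$ extends along $j$
to a unique strict teleological functor, so that $\Optic$ is left adjoint to $(-)_d$ on
strict structures.

\begin{proposition}\label{prop:counter}
There is a strict symmetric monoidal functor $F : \C \to \T_d$ that factors through no
strict teleological functor $\Optic_\C \to \T$. The claimed adjunction therefore does
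not exist.
\end{proposition}
\begin{proof}
Let $\C$ be the discrete category on $(\mathbb N,+)$. Let the objects of $\T$ be the
words in two letters $x$ and $x^*$, with concatenation as tensor, and with $(-)^*$
reversing a word and swapping the letters. Put exactly one morphism between any two
objects, and let $\T_d = \T$. Every diagram commutes, so $\T$ is strict teleological
and $F(n) = x^n$ is strict symmetric monoidal.

The objects of $\Optic_\C$ form the commutative monoid $\mathbb N^2$. Their image under
a strict teleological functor is a commutative submonoid closed under $(-)^*$. Since
$xx^* \neq x^*x$, this image cannot contain $x = F(1)$.
\end{proof}

The faulty step in~\cite{Ril18} is the check of monoidality, where $FT$ and $(FS')^*$
are exchanged by an equality in place of a symmetry.

\begin{remark}\label{rem:faithful}
There is also a problem with the rule $\iota(f,g)^* = \iota(g,f)$ when $\iota$ is not
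faithful. Take finite ordinals under product, with $! : 0 \to 1$ and the two maps
$g_0,g_1 : 1 \to 2$. Sliding $!$ shows that $\iota(!,g_0) = \iota(!,g_1)$. But
$\iota(g_0,!) \neq \iota(g_1,!)$, because $\rep lr \mapsto l;\pi_2$ is well defined.
Following a suggestion in~\cite[\S4]{Hed17}, we take the dualisable morphisms of
$\Optic_\C$ to be the arrows of $\D$ themselves, included by $\iota$. This changes
nothing when $\iota$ is faithful, as it is in Proposition~\ref{prop:counter}.
\end{remark}

With this reading, Riley's extension exists once it is allowed to be strong monoidal.

\begin{corollary}\label{cor:tele}
Let $\C$ be strict symmetric monoidal, $\T$ strict teleological, and
$F : \C \to \T_d$ strict symmetric monoidal. There is a teleological functor
$K : \Optic_\C \to \T$ with $Kj = F$ as monoidal functors, and it is unique up to
monoidal natural isomorphism.
\end{corollary}
\begin{proof}
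Put $H(f,g) = Ff \otimes (Fg)^*$, with the evident permutations of tensor factors as
structure isomorphisms, and $e_M = \varepsilon_{FM}$. The axioms for $\varepsilon$ and
the naturality of $s$ give~\eqref{eq:counits}, so Theorem~\ref{thm:free} provides $K$.
For the switched tensor its structure map is $\mu = \id \otimes s \otimes \id$.

We have $Kj = F$, and $K$ preserves dualisable morphisms and commutes strictly with
$(-)^*$. The choice $d = \id$ is monoidal because
$\mu_{X,Y}^* = \mu_{Y^*,X^*}^{-1}$. For $X = (S,S')$, write $U = FS$ and $V = FS'$. Then
\[
\mu_{X,X^*};K\varepsilon_X
= (U \otimes s_{V^*,V} \otimes U^*);\varepsilon_{U \otimes V}
= (U \otimes \varepsilon_{V^*} \otimes U^*);\varepsilon_U
= \varepsilon_{U \otimes V^*} = \varepsilon_{KX}.
\]
So $K$ is teleological.

Let $(K',\mu',d')$ be another such functor. We have $\iota(f,g) = jf \sw (jg)^*$, and the
symmetry between $(I,S')$ and $(T,I)$ is an identity. Hence
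\[
\theta_{(S,S')} : FS \otimes (FS')^* \xrightarrow{\ \id \otimes d'^{-1}\ }
K'jS \otimes K'((jS')^*) \xrightarrow{\ \mu'\ } K'(S,S')
\]
is a monoidal natural isomorphism $K\iota \Rightarrow K'\iota$. Here we use that $d'$ is
monoidal by definition, and that $\mu'$ is monoidal because $K'$ is symmetric. Since $K'$
preserves the counit $\varepsilon_{jM} = c_M$, we have
$\theta_{\bar M};K'c_M = \varepsilon_{FM} = Kc_M$. By Theorem~\ref{thm:free}, $\theta$ is
an isomorphism $K \cong K'$.
\end{proof}

\section{Future Work}

Riley conjectures a biadjunction between non-strict symmetric monoidal categories and
non-strict teleological categories. We do not prove this. Theorem~\ref{thm:free} needs no
strictness and handles the counits. What remains is to specify the coherence of a
non-strict involution and to check that $\theta$ is compatible with it.

\begin{thebibliography}{CEG+24}

\bibitem[BG18]{BG18} G.~Boisseau and J.~Gibbons. What you needa know about Yoneda:
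profunctor optics and the Yoneda lemma. \emph{Proc. ACM Program. Lang.} 2 (ICFP), 2018.

\bibitem[BNR22]{BNR22} G.~Boisseau, C.~Nester and M.~Rom\'an. Cornering optics.
arXiv:2205.00842, 2022.

\bibitem[Boi20]{Boi20} G.~Boisseau. String diagrams for optics. \emph{FSCD 2020},
LIPIcs 167. arXiv:2002.11480.

\bibitem[CEG+24]{CEG24} B.~Clarke, D.~Elkins, J.~Gibbons, F.~Loregian, B.~Milewski,
E.~Pillmore and M.~Rom\'an. Profunctor optics, a categorical update.
\emph{Compositionality} 6(1), 2024. arXiv:2001.07488.

\bibitem[Hed17]{Hed17} J.~Hedges. Coherence for lenses and open games.
arXiv:1704.02230, 2017.

\bibitem[HT12]{HT12} C.~Hermida and R.~D.~Tennent. Monoidal indeterminates and categories
of possible worlds. \emph{Theoret. Comput. Sci.} 430:3--22, 2012.

\bibitem[Mil17]{Mil17} B.~Milewski. Profunctor optics: the categorical view. Blog post,
July 2017.

\bibitem[PS08]{PS08} C.~Pastro and R.~Street. Doubles for monoidal categories.
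\emph{Theory Appl. Categ.} 21:61--75, 2008. arXiv:0711.1859.

\bibitem[Ril18]{Ril18} M.~Riley. Categories of optics. arXiv:1809.00738, September 2018.

\bibitem[Rom20]{Rom20} M.~Rom\'an. Profunctor optics and traversals.
arXiv:2001.08045, 2020.

\bibitem[WC26]{WC26} M.~Wilson and G.~Chiribella. Monoidal su-categories.
arXiv:2608.15885, 2026.

\end{thebibliography}
\end{document}
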